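# A short, self-contained proof of the Poremba–Shepherd conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debgupta, Skutella and Warode recently proved that a directed two-commodity topology is cut-sufficient if and only if it has neither the bad triangle nor the bad dual triangles as a relevant minor. Their proof reduces the problem to the special cases settled earlier by Poremba and Shepherd. We prove the whole theorem, including those cases, from the definitions. A routing of least squared overload yields three paths, and the forbidden minor is read off from their union.

## 1. Introduction

### Previous results

Poremba and Shepherd [6] introduced relevant minors and conjectured the following statement. Definitions are in Section 2.

**Theorem 1** (Debgupta, Skutella and Warode [2]). *A directed two-commodity topology is cut-sufficient if and only if it contains neither the bad triangle nor the bad dual triangles as a relevant minor.*

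Poremba and Shepherd proved this when the two demand edges form a directed path or a directed cycle. For four distinct terminals, they proved it for unit demands and integral capacities.

To my knowledge, the only proof of the full theorem is that of [2, Section 4]. It runs as follows.

1. Linear programming duality [3, 5] and scaling give an integral length function certifying infeasibility. One of minimum total length is chosen.
2. Summing cut inequalities over distance levels gives a short path from the source of one commodity to the sink of the other.
3. The lengths are lowered on one layer of edges, and the change in distances is analysed with a potential function.
4. A comparison of the two length functions shows that, after the short path is contracted, the commodities still have paths with a common edge. This contraction is shown to be relevant.
5. The structure theorems of Poremba and Shepherd [6, Theorems 2, 3 and 5] supply a forbidden minor of the contracted topology.

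### What is new

The contribution is a simpler proof of Theorem 1, which uses no result of [2] or [6]. It needs neither linear programming duality nor the max-flow/min-cut theorem, and it treats all coincidences among the terminals at once. There are two simplifications.

- **The flow argument.** We take the lengths to be the overloads of an optimal routing. One counting observation (Lemma 4), applied twice, then replaces the minimal integral certificate, the summation over levels and the perturbation of lengths.
- **The minor argument.** We trim the resulting paths to a configuration that we call a *bypassed merge*. It contracts directly to a forbidden topology, and relevance is checked in one step. This removes the need for the Poremba–Shepherd structure theorems.

We keep three ideas from [2]: to seek a short path from one commodity's source to the other's sink, to consider last exits from a ball around that source, and to obtain relevance by contracting that path. Lemma 3 is the classical potential argument for traffic equilibria [1]. Equilibria of this kind were applied to multiflow feasibility by Liu [4]. Everything we use is proved below.

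## 2. Definitions and statement

Digraphs are finite and may have parallel edges. Paths are directed and simple, and may consist of a single vertex. *Disjoint* means vertex-disjoint, and *connected* means weakly connected. We write $R[v,w]$ for the subpath of $R$ from $v$ to $w$, and juxtaposition for concatenation.

A *two-commodity topology* is a digraph $G=(V,E)$ with two ordered pairs of vertices $(s_1,t_1)$ and $(s_2,t_2)$, the *commodities*. *Weights* are real capacities $u_e\ge0$ and demands $d_1,d_2\ge 0$.

A *routing* assigns, for each $i$, nonnegative amounts with sum $d_i$ to the $s_i$–$t_i$ paths. A path is *used* if it receives a positive amount. The *load* $f_e$ is the total amount on paths through $e$. The routing is *feasible* if $f_e\le u_e$ for every edge $e$.

A set $U\subseteq V$ *separates* commodity $i$ if $s_i\in U$ and $t_i\notin U$. The *cut condition* says that, for every $U$, the capacity of the edges leaving $U$ is at least the total demand that $U$ separates. The topology is *cut-sufficient* if all weights satisfying the cut condition admit a feasible routing.

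A *minor* is obtained by deleting edges or commodities and contracting a set of edges. Isolated non-terminal vertices are ignored. Our minors retain both commodities. Weights on a minor are *extended* to $G$ by giving capacity $0$ to deleted edges and capacity $d_1+d_2$ to contracted edges, and keeping all other values. The minor is *relevant* if, whenever weights on it satisfy the cut condition, so does their extension.

The two *bad topologies* are as follows.

| | Edges | Commodities | Routes |
|---|---|---|---|
| Bad triangle | $zx,\ xy,\ yz$ | $(z,y),\ (x,z)$ | $zxy,\ xyz$ |
| Bad dual triangles | $zx,\ xy,\ yz,\ wx,\ yw$ | $(z,w),\ (w,z)$ | $zxyw,\ wxyz$ |

In both, each commodity has exactly one path, its *route*, and both routes contain the edge $xy$.

**Definition.** A *bypassed merge* consists of an $s_1$–$t_1$ path $A=A^-SA^+$, an $s_2$–$t_2$ path $B=B^-SB^+$, and an $s_1$–$t_2$ path $P$. The common subpath $S$ runs from a vertex $x$ to a vertex $y\ne x$, and we require:

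- **(M1)** $A^-$ and $B^-$ meet only in $x$, and $A^+$ and $B^+$ meet only in $y$;
- **(M2)** $P$ is disjoint from $B^-\cup S\cup A^+$.

$$
\begin{array}{rcccl}
 & s_1 & \xrightarrow{\qquad P\qquad} & t_2 & \\
A^- & \big\downarrow & & \big\uparrow & B^+\\
 & x & \xrightarrow{\qquad S\qquad} & y & \\
B^- & \big\uparrow & & \big\downarrow & A^+\\
 & s_2 & & t_1 &
\end{array}
$$

The picture omits some permitted intersections: $P$, $A^-$ and $B^+$ may meet one another, and $B^-$ may meet $A^+$.

We prove the following, which contains Theorem 1.

**Theorem 2.** *For a directed two-commodity topology, the following are equivalent.*

- **(a)** *It is not cut-sufficient.*
- **(b)** *It contains a bypassed merge, possibly after the commodities are exchanged.*
- **(c)** *It has a bad topology as a relevant minor.*

## 3. Finding a bypassed merge: (a) ⇒ (b)

Fix weights that satisfy the cut condition but admit no feasible routing.

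**Lemma 3.** *There are a routing and edge lengths $\ell\ge0$, not all zero, such that $f_e>u_e$ whenever $\ell_e>0$, and every used path is a shortest path between its ends.*

*Proof.* If $d_i>0$, the cut condition for the set of vertices reachable from $s_i$ shows that this set contains $t_i$. So the routings form a nonempty compact set. Choose one that minimizes
$$\sum_{e\in E}\ell_e^2,\qquad\text{where } \ell_e=\max\{0,\,f_e-u_e\}.$$
It is not feasible, so $\ell\neq0$. Shifting flow from a used path $R$ to another path $R'$ of the same commodity changes the objective at the rate $2(\ell(R')-\ell(R))$. Hence $\ell(R)\le\ell(R')$. ∎

Fix this routing and these lengths. Let $\operatorname{dist}(v,w)$ be the length of a shortest $v$–$w$ path, or $\infty$ if there is none. A path *enters* or *leaves* a vertex set if one of its edges does. Call a vertex set *jammed* if at least one edge enters it and all edges entering it have positive length.

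**Lemma 4.** *If $Y$ is jammed, then some used path both enters and leaves $Y$.*

*Proof.* Otherwise every used path that enters $Y$ does so exactly once, starts outside $Y$, and ends in $Y$. The total load on the edges entering $Y$ is then at most the demand separated by $V\setminus Y$. By the cut condition, this is at most their total capacity. But there is at least one such edge, and each has $f_e>u_e$. ∎

### Step 1: a source is closer to the wrong sink

We claim that, for some $i\ne j$ with $d_i>0$,
$$\operatorname{dist}(s_i,t_j)<\operatorname{dist}(s_i,t_i).\tag{1}$$

Suppose not, and let $T$ be the set of vertices from which $t_1$ or $t_2$ can be reached by a path of length zero. Every edge entering $T$ has positive length.

Let $v$ lie on a used path $R$ of commodity $i$, and let $j\neq i$. Then
$$\operatorname{dist}(s_i,v)+\operatorname{dist}(v,t_j)\ \ge\ \operatorname{dist}(s_i,t_j)\ \ge\ \operatorname{dist}(s_i,t_i)\ =\ \operatorname{dist}(s_i,v)+\operatorname{dist}(v,t_i).$$
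So $\operatorname{dist}(v,t_j)\ge\operatorname{dist}(v,t_i)$, and hence $v\in T$ exactly when $R[v,t_i]$ has length zero.

It follows that no used path leaves $T$. It also follows that a used path through an edge of positive length enters $T$, and such a path exists by Lemma 3. So $T$ is jammed, which contradicts Lemma 4 and proves the claim.

### Step 2: the paths $P$ and $B$

Exchange the commodities if necessary so that (1) holds with $i=1$. Define the disjoint sets
$$X=\{v:\operatorname{dist}(s_1,v)<\operatorname{dist}(s_1,t_1)\},\qquad Y=\{v:\text{some $v$–$t_1$ path avoids }X\}.$$
Then $s_1,t_2\in X$ and $t_1\in Y$. Let $P$ be a shortest $s_1$–$t_2$ path. It lies in $X$.

An edge entering $Y$ has its tail in $X$, since otherwise the tail would be in $Y$. Its head is outside $X$, so it has positive length. Some edge enters $Y$, because $d_1>0$ and so there is an $s_1$–$t_1$ path. Thus $Y$ is jammed, and by Lemma 4 some used path $B$ both enters and leaves $Y$.

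A shortest $s_1$–$t_1$ path never returns to $X$ after leaving it, and so never leaves $Y$. Therefore $B$ belongs to commodity 2 and is a shortest $s_2$–$t_2$ path.

Let $b$ be the last vertex of $B$ in $Y$. Then
$$P\text{ is disjoint from }B[s_2,b].\tag{2}$$
Indeed, suppose that $q$ is a common vertex. Both $P[q,t_2]$ and $B[q,t_2]$ are shortest paths, so they have the same length. Hence the walk $P[s_1,q]\,B[q,t_2]$ has length $\ell(P)<\operatorname{dist}(s_1,t_1)$, and so lies in $X$. But it contains $b\in Y$, a contradiction.

### Step 3: the path $A$

Since $B$ enters $Y$ from $X$, the subpath $B[s_2,b]$ contains a vertex of $X$. Follow a shortest path from $s_1$ to that vertex until it first meets $B[s_2,b]$, say at $x$. This gives an $s_1$–$x$ path $A^-$ inside $X$.

Next take a $b$–$t_1$ path that avoids $X$. It lies inside $Y$. Let $y$ be its last vertex on $B[x,t_2]$, and let $A^+$ be its part from $y$ to $t_1$.

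As $y\in Y$, we have $y\ne x$, and $y$ lies on $B[x,b]$ by the choice of $b$. Split $B$ at $x$ and $y$ as $B=B^-SB^+$. By construction:

- $A^-$ meets $B^-S$ only in $x$;
- $A^+$ meets $SB^+$ only in $y$;
- $A^-$ and $A^+$ are disjoint, since they lie in $X$ and $Y$ respectively.

So $A=A^-SA^+$ is a path and (M1) holds. The path $P$ avoids $B^-S$ by (2), and it avoids $A^+$ because it lies in $X$. This is (M2). ∎

## 4. Reading off the minor: (b) ⇒ (c)

Take a bypassed merge and delete all edges outside $A\cup B\cup P$. By (M2), $x\ne s_1$ and $y\ne t_2$. Hence the subgraph
$$Z=(A^--x)\ \cup\ P\ \cup\ (B^+-y)$$
is connected and contains $s_1$ and $t_2$. It is disjoint from $B^-\cup S\cup A^+$, by (M1), (M2) and the simplicity of $A$ and $B$.

Contract all edges of $Z$, giving a vertex $z$, and contract all but one edge of $S$. What remains is the triangle $zx,xy,yz$ together with the paths $B^-$ and $A^+$. These meet the triangle only in $x$ and only in $y$, respectively.

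- **If $B^-$ and $A^+$ are disjoint,** contract $B^-$ into $x$ and $A^+$ into $y$. The commodities become $(z,y)$ and $(x,z)$. This is the bad triangle.
- **If they meet,** they do so outside the triangle. Then $(B^--x)\cup(A^+-y)$ is connected and contains $s_2$ and $t_1$. Contract all its edges, giving a vertex $w$. The last edge of $B^-$ becomes $wx$, the first edge of $A^+$ becomes $yw$, and the commodities become $(z,w)$ and $(w,z)$. This is the bad dual triangles.

In both cases every edge of $P$ is contracted, and the uncontracted edges of $A$ and of $B$ form the routes of commodities 1 and 2, respectively.

To check relevance, take weights on the minor that satisfy the cut condition. Every edge $e$ on the route of commodity $i$ has capacity at least $d_i$. Indeed, the set of vertices reachable from that commodity's source without using $e$ separates the commodity, and no other edge leaves this set.

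In the extension, therefore, all edges of $A$ have capacity at least $d_1$, all edges of $B$ have capacity at least $d_2$, and all edges of $P$ have capacity $d_1+d_2$. Now let $U\subseteq V$.

- If $U$ separates only commodity 1, an edge of $A$ leaves it.
- If $U$ separates only commodity 2, an edge of $B$ leaves it.
- If $U$ separates both, then $s_1\in U$ and $t_2\notin U$, so an edge of $P$ leaves it.

So the extension satisfies the cut condition, and the minor is relevant. ∎

## 5. The converse: (c) ⇒ (a)

This is the easy direction, known from [6]. Give the bad minor unit capacities and demands. No set separates both commodities, because $z$ is the source of one and the sink of the other. A set that separates one commodity is left by an edge of its route. So the cut condition holds on the minor and, by relevance, for the extension to $G$.

An $s_i$–$t_i$ path of $G$ that avoids the deleted edges becomes a walk between the corresponding terminals of the minor. It therefore contains the edge $xy$. A feasible routing would put load $2$ on this edge, whose capacity is $1$. So no feasible routing exists.

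This completes the proof of Theorem 2, and hence of Theorem 1. ∎

**Remark on conventions.** We have followed the definitions of [2]. Poremba and Shepherd use integral weights and give contracted edges infinite capacity. The proof covers that version too. Sections 3 and 4 apply to arbitrary real weights, and Section 5 uses only unit demands and capacities in $\{0,1,2\}$. Also, raising a capacity beyond $d_1+d_2$ affects neither the cut condition nor feasibility.
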